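\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\fs}[1]{{\not\!#1}}
\newcommand{\av}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Li}{{\rm Li}_2}
\begin{document}

\begin{center}
{\Large\bf Associated Production of Higgs and $W$ Bosons at Two Loops,
with the Exact Top-Quark Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the signal $WH$, with $H\to b\bar b$, at hadron colliders. At
order $\alpha_s^2$ it receives a two-loop contribution in which the Higgs
boson is emitted from a top-quark loop. This amplitude has been available
only for $m_t\to\infty$, and that limit is used even in the recent N$^3$LO
prediction for boosted $WH$ production. We derive it with its exact
dependence on $m_t$, $m_H$ and the $W$ virtuality, for every $W$
polarization. The result is a set of convergent twofold integrals of
explicit logarithms and dilogarithms, valid throughout the physical region.
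It has no threshold at $\sqrt s=2m_t$. We give its $1/m_t^2$ term and its
leading high-energy behavior in closed form. The correction to the cross
section falls as $(m_t^2/s)\ln^2s$, whereas the heavy-top formula grows
logarithmically. The result extends to top-squark loops.
\end{abstract}

\section{Introduction}

In 1994 Stange, Marciano and Willenbrock argued that a light Higgs boson
could be observed in $WH$ production, with a leptonic $W$ decay and two
tagged $b$ jets \cite{SMW}. They estimated a $5\sigma$ reach of about 120 GeV
at the CERN Large Hadron Collider with 100 fb$^{-1}$, using a signal cross
section with next-to-leading-order QCD corrections \cite{HW}. The search was
later sharpened by going to large transverse momentum \cite{BDRS}. The
process $WH$, with $H\to b\bar b$, has now been observed at $5.3\sigma$
\cite{ATLAS}. Its discovery is therefore settled. The part of
Ref.~\cite{SMW} which we improve here is the prediction of the signal, on
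which the measurement of the Higgs couplings rests.

The Drell--Yan-like corrections to the signal are known at order $\alpha_s^2$
\cite{BDH}, and at order $\alpha_s^3$ (N$^3$LO) both inclusively \cite{BDMS}
and for a boosted Higgs boson \cite{N3LO}. At order $\alpha_s^2$ there are
also diagrams in which the Higgs boson is emitted from a top-quark loop.
Brein, Harlander, Wiesemann and Zirke identified them and computed their
real-emission part exactly \cite{BHWZ}. They obtained the two-loop virtual
part, called $V_{\rm I}$, for $m_t\to\infty$. They found it to be about
$0.5\%$ of the Born cross section, and assigned it an uncertainty of $30\%$
on account of that limit. The heavy-top approximation has been used since
\cite{CEW,ABCC}. It is retained in the 2026 calculation of Ref.~\cite{N3LO},
although the momentum transfers in boosted production exceed $m_t$. We know
of no calculation of $V_{\rm I}$ at finite $m_t$.

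In this paper we compute $V_{\rm I}$ exactly. With it, the $WH$ cross section
through order $\alpha_s^2$ no longer requires any expansion in $1/m_t$.
Reducing a fermion subloop to a propagator with Feynman parameters, and
integrating the remaining one-loop functions, is an established numerical
technique \cite{SF}. We start in the same way, but carry out the remaining
loop analytically for arbitrary powers of the gluon virtualities. The tensor
numerator then collapses, and the amplitude is expressed through one
massless box function with shifted arguments.

In section 2 we define the amplitude and give the result, Eq.~(\ref{main}).
In section 3 we derive it and check it against a unitarity cut. In section 4
we recover the heavy-top formula, and obtain the first correction to it and
the high-energy limit. Section 5 treats the light supersymmetric Higgs
scalar, and section 6 contains our conclusions.

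\section{$WH$, with $H$ emitted from a top-quark loop}

We consider $q(p_1)\bar q'(p_2)\to W(q)H(P)$ with massless incoming quarks.
We write $m=m_t$, $P^2=m_H^2<4m^2$, and
\[
s=2p_1\!\cdot p_2,\quad t=(q-p_1)^2,\quad u=(q-p_2)^2,\quad
c_1=q^2-t,\quad c_2=q^2-u .
\]
In the physical region $t,u<0$ and $s\,p_T^2=tu-P^2q^2$. The $W$ boson may
be off shell. A bar denotes a complement, $\bar X=1-X$. Since the Higgs boson
is a narrow scalar, its decay to $b\bar b$ factorizes.

Electric charge forbids the $W$ boson to attach to the top-quark loop at this
order. The loop is thus a triangle, joined to the light-quark line by two
gluons with momenta $k_1+k_2=P$. We write this vertex as
$-i\delta^{ab}\,\alpha_sT^{\mu\nu}/(3\pi v)$, with $v=246$ GeV. Its Dirac
trace is
\begin{equation}
4m\left[(2l-k_1)^\mu(2l+k_2)^\nu-g^{\mu\nu}(l^2-m^2)
+k_2^\mu k_1^\nu-g^{\mu\nu}k_1\!\cdot k_2\right].
\label{trace}
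\end{equation}
Introduce Feynman parameters $x+y+z=1$ and shift $l\to l+xk_1-yk_2$. Up to
terms proportional to $k_1^\mu$ or $k_2^\nu$, this gives
\begin{align}
T^{\mu\nu}&=T_1\,(k_1\!\cdot k_2\,g^{\mu\nu}-P^\mu P^\nu)+T_2\,g^{\mu\nu},
\nonumber\\
T_1&=3m^2\!\int\! dx\,dy\,\frac{w}{D},\qquad
T_2=-3m^2\!\int\! dx\,dy\,\frac{\chi(x)k_1^2+\chi(y)k_2^2}{D},
\label{T}
\end{align}
where $w=1-4xy$, $\chi\equiv\chi(x)=x(1-2x)$, and
\begin{equation}
D=\mu^2\Big(1-\frac{k_1^2}{M_1}-\frac{k_2^2}{M_2}\Big),\quad
\mu^2=m^2-xyP^2,\quad M_1=\frac{\mu^2}{zx},\quad M_2=\frac{\mu^2}{zy}.
\label{M}
\end{equation}
Note that $M_{1,2}\ge4m^2$, because
$\mu^2-4m^2zx\ge m^2(1-4x\bar x)\ge0$.

There are three diagrams, in which the $W$ boson is emitted before, between,
or after the gluons. Their sum is a current $\bar v_2\Gamma^\rho u_1$, with
left-handed spinors, normalized so that the middle diagram is
\begin{equation}
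\int\!\frac{d^4k_1}{i\pi^2}\,
\frac{\bar v_2\gamma^\nu(\fs{k}_2-\fs{p}_2)\gamma^\rho
(\fs{p}_1-\fs{k}_1)\gamma^\mu u_1\;T_{\mu\nu}}
{k_1^2\,k_2^2\,(k_1-p_1)^2(k_2-p_2)^2}.
\label{box}
\end{equation}
The couplings and the loop measure supply a factor
$-C_F\alpha_s^2/(12\pi^2v)$, with $C_F=4/3$. The corresponding factor in the
Born diagram is $2M_W^2/[v(s-M_W^2)]$. Hence
\begin{equation}
{\cal M}\propto\epsilon^*_\rho\,\bar v_2\left[\gamma^\rho-
\Big(\frac{\alpha_s}{\pi}\Big)^2\frac{s-M_W^2}{18M_W^2}\,\Gamma^\rho\right]u_1 .
\label{amp}
\end{equation}

The Dirac equation reduces $\Gamma^\rho$ to a multiple of $\gamma^\rho$ plus
$\fs{P}\,V^\rho$, where $V$ is a combination of $p_1$, $p_2$ and $q$. The
weak current of massless quarks is conserved, and $\fs{P}=-\fs{q}$ between
the spinors. Therefore
\begin{equation}
\Gamma^\rho=(q\cdot V)\,\gamma^\rho-\fs{q}\,V^\rho .
\label{ward}
\end{equation}
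In each of the two outer diagrams, the factor between $\gamma^\rho$ and the
spinor is an even Dirac string built from $P$ and the momentum of that
spinor. It reduces to a number, so these diagrams do not contribute to $V$.
The same is true of the terms $k_1^\mu$ and $k_2^\nu$ in Eq.~(\ref{box}),
since each cancels a quark propagator. It is thus enough to find the
coefficient of $\fs{P}$ in Eq.~(\ref{box}), using Eq.~(\ref{T}).

The answer is built from the following functions. Let
\begin{equation}
Q=\lambda_1p_1+\lambda_2p_2-q,\qquad
S=-Q^2=-q^2+c_1\lambda_1+c_2\lambda_2-s\lambda_1\lambda_2 ,
\end{equation}
and, integrating over the unit square with $\lambda_0\equiv1$,
\[
J(M_1,M_2)=\!\int\!\frac{d^2\lambda}{S+\lambda_1M_1+\lambda_2M_2},\quad
R_k(M_1,M_2)=\!\int\!\frac{\lambda_k\,d^2\lambda}
{(S+\lambda_1M_1+\lambda_2M_2)^2}.
\]
The denominator is bilinear, and its values at the corners are
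\[
d_0=-q^2-i0,\quad d_1=M_1-t,\quad d_2=M_2-u,\quad d_3=M_1+M_2-P^2-i0 .
\]
The function $J$ is the standard box function with two opposite massive legs
\cite{BDK}, and the $R_k$ follow by partial fractions:\footnote{In $J(0,0)$
both $d_0$ and $d_3$ are negative. The last dilogarithm then stands for
$\Li(1-r)+2\pi i\ln(1-r)$, with $r=P^2q^2/(tu)$. The resulting logarithm of
$p_T$ is imaginary and is already present in the heavy-top limit.}
\begin{align}
sJ&=\frac12\ln^2\frac{d_1}{d_2}
+\sum_{i=0,3}\,\sum_{j=1,2}\Li\Big(1-\frac{d_i}{d_j}\Big)
-\Li\Big(1-\frac{d_0d_3}{d_1d_2}\Big),\nonumber\\
R_0&=\frac{\ln d_1+\ln d_2-\ln d_0-\ln d_3}{d_1d_2-d_0d_3},\label{JR}\\
R_1&=\frac{1}{d_1d_2-d_0d_3}\left[d_2\,\frac{\ln d_3-\ln d_2}{d_3-d_2}
-d_0\,\frac{\ln d_1-\ln d_0}{d_1-d_0}\right].\nonumber
\end{align}
One obtains $R_2$ from $R_1$ by $d_1\leftrightarrow d_2$. We need the
combinations
\begin{align}
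K&=J(0,0)-J(M_1,0)-J(0,M_2)+J(M_1,M_2),\nonumber\\
G_k&=M_1\left[R_k(M_1,M_2)-R_k(M_1,0)\right],
\label{KG}
\end{align}
and the operators $\theta_k=-M_k\,\partial/\partial M_k$. For a polynomial
$g(x,y)$ and a function $\Phi(M_1,M_2)$, we define three averages, with
$M_{1,2}$ given by Eq.~(\ref{M}):
\begin{align}
\av{g}{\Phi}_0&=3m^2\!\int\!dx\,dy\,\frac{g}{\mu^2}\,\Phi(M_1,M_2),\nonumber\\
\av{g}{\Phi}_n&=\int_0^1\!d\zeta\;\bar\zeta^{\,n-1}\,
\av{g}{\Phi(M_1/\zeta,M_2/\zeta)}_0,\qquad n=1,2 .
\label{avg}
\end{align}

Our result, exact in all masses, is
\begin{equation}
\boxed{\begin{aligned}
V&={\cal A}\,p_1+{\cal B}\,p_2+{\cal C}\,q
+(p_1\leftrightarrow p_2,\ t\leftrightarrow u),\\[2pt]
{\cal A}&=-2\av{w}{K}_0+2\av{w+4\chi}{G_1}_1\\
&\quad+2\av{w}{(1+\theta_2)G_1}_2-4\av{\chi}{(1+\theta_1)G_1}_2,\\
{\cal B}&=-2\av{w+2\chi}{(1+\theta_1)G_2}_2,\\
{\cal C}&=-2\av{w}{(1+\theta_2)G_0}_2+4\av{\chi}{(1+\theta_1)G_0}_2 .
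\end{aligned}}
\label{main}
\end{equation}

All three averages are twofold integrals. To see this for $n=1,2$, put
$x=\xi\eta$ and $y=\xi\bar\eta$, and trade $\zeta$ for
$\sigma=\mu^2/(\zeta\xi\bar\xi)$. Then
\begin{align}
\av{g}{\Phi}_n&=\int_0^1\!d\eta\int_{\sigma_0}^\infty\!d\sigma\;
\Omega_n[g]\;\Phi\Big(\frac\sigma\eta,\frac\sigma{\bar\eta}\Big),\nonumber\\
\Omega_n[g]&=\frac{3m^2}{\sigma^2}\int_{\xi_-}^{\xi_+}\frac{d\xi}{\bar\xi}\,
g\,\Big(1-\frac{\mu^2}{\sigma\xi\bar\xi}\Big)^{n-1}.
\label{weights}
\end{align}
Here $\xi_\pm$ are the roots of $\sigma\xi\bar\xi=m^2-\eta\bar\eta\xi^2P^2$,
and $\sigma_0=2m^2[1+(1-\eta\bar\eta P^2/m^2)^{1/2}]$. The $\xi$ integrand is
rational, with poles only at 0 and 1, so the weights are elementary. For
example,
\[
\Omega_1[w]=\frac{3m^2}{\sigma^2}
\Big[2\eta\bar\eta\,\xi(2+\xi)-(1-4\eta\bar\eta)\ln\bar\xi\,\Big]_{\xi_-}^{\xi_+}.
\]

No subtraction or contour deformation is required. The term $J(0,0)$ is a
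constant under the integrals. In every other term $d_1$, $d_2$, $d_3$ and
$d_1d_2-d_0d_3$ are strictly positive in the physical region, because
$M_k\ge4m^2>P^2$ and $t,u<0<q^2$. By Eq.~(\ref{JR}), the functions $K$, $G_k$
and $\theta_jG_k$ are then smooth, and they remain bounded as either $M_k$
grows. The integrals converge absolutely and are analytic in $t$ and $u$ for
$p_T>0$. In particular, the amplitude has no singularity at $s=4m_t^2$.

For an on-shell $W$ boson, the sum over spins of the interference of
$\Gamma^\rho$ with $\gamma^\rho$ is proportional to $2s\,(2q-q_T)\cdot V$,
where $q_T$ is the part of $q$ transverse to $p_{1,2}$. The Born term, in the
same normalization, is $2s(2M_W^2+p_T^2)/M_W^2$. The relative correction to
$d\hat\sigma/dt$ is therefore
\begin{equation}
\delta=-\Big(\frac{\alpha_s}{\pi}\Big)^2\frac{s-M_W^2}{9}\,{\rm Re}\left[
\frac{c_1{\cal A}+c_2{\cal B}}{2M_W^2+p_T^2}+{\cal C}
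+(t\leftrightarrow u)\right].
\label{delta}
\end{equation}

\section{The two-loop integrals}

We work first in the region $P^2,q^2,t,u<0$, where $S>0$. We begin with pure
powers $(-k_1^2)^a(-k_2^2)^b$ in place of $T_1$ and $T_2$, and set
$\omega=a+b$. For $T_1$ we take $-1<{\rm Re}\,a,b<0$, and for $T_2$ we take
$0<{\rm Re}\,a,b<1$.

Let $[\,\cdots]$ denote the coefficient of $\fs{P}$ in a Dirac string placed
between the spinors. For vectors $A=A_1p_1+A_2p_2+A_PP$ and
$B=B_1p_1+B_2p_2+B_PP$, anticommutation gives
\begin{align}
[\fs{A}\gamma^\rho\fs{B}]&=2(A_1B_P\,p_1+A_PB_2\,p_2+A_PB_P\,P)^\rho,
\nonumber\\
[\fs{P}\fs{B}\gamma^\rho\fs{A}\fs{P}]
&=2B_1(A_1\tau_1+A_PP^2)\,p_1^\rho+2A_2(B_2\tau_2+B_PP^2)\,p_2^\rho
\label{rules}\\
&\quad+2A_2B_1(\tau_2p_1+\tau_1p_2-sP)^\rho,\nonumber
\end{align}
where $\tau_k=2P\cdot p_k$.

Give the denominators $k_1^2$, $(k_1-p_1)^2$, $k_2^2$ and $(k_2-p_2)^2$ the
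Feynman parameters $X\lambda_1$, $X\bar\lambda_1$, $\bar X\lambda_2$ and
$\bar X\bar\lambda_2$. With $k_1=\ell+\bar\lambda_1p_1+\bar XQ$, they combine
to $\ell^2-X\bar XS$. The quark momenta are $p_1-k_1=A-\ell$ and
$k_2-p_2=B-\ell$, with
\[
A=(1-X\bar\lambda_1)p_1+\bar X\bar\lambda_2p_2-\bar XP,\qquad
B=-X\bar\lambda_1p_1-(1-\bar X\bar\lambda_2)p_2+XP .
\]
We also have
\begin{gather*}
2k_1\!\cdot k_2=X\bar\lambda_1\tau_1+\bar X\bar\lambda_2\tau_2-2X\bar XS
+2\ell\cdot C-2\ell^2,\\
C=(X-\bar X)P-2X\bar\lambda_1p_1+2\bar X\bar\lambda_2p_2 .
\end{gather*}

For the structure $g^{\mu\nu}$ the numerator is
$-2[\fs{A}\gamma\fs{B}]=-4n$, where
$n=X\lambda_1p_1+\bar X\lambda_2p_2-X\bar XQ$. The term quadratic in $\ell$
is a multiple of $\gamma^\rho$ and is not needed.\footnote{All the integrals
which contribute to $V$ converge in the stated strips. In $4-2\epsilon$
dimensions the contraction of $\gamma^\mu$ leaves an extra term
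$2\epsilon[\fs{B}\gamma\fs{A}]=-4\epsilon X\bar XQ$. It too multiplies
convergent integrals, so the algebra may be done in four dimensions.}
The $\ell$ integral leaves the weight $X^{b-1}\bar X^{a-1}$, and the $X$
integral gives
\begin{equation}
V_2=-\frac{4\,\Gamma(2-\omega)\Gamma(a)\Gamma(b)}
{\Gamma(2+\omega)\Gamma(1-a)\Gamma(1-b)}
\int\!\frac{d^2\lambda\;S^{\omega-2}}{\lambda_1^a\lambda_2^b}
\Big\{(1+\omega)(b\lambda_1p_1+a\lambda_2p_2)-abQ\Big\}.
\label{V2}
\end{equation}

For the structure multiplying $T_1$ the numerator is
\[
-2k_1\!\cdot k_2\,[(\fs{A}-\fs{\ell})\gamma(\fs{B}-\fs{\ell})]
-[\fs{P}(\fs{B}-\fs{\ell})\gamma(\fs{A}-\fs{\ell})\fs{P}] .
\]
After averaging over the direction of $\ell$ it becomes $N_0+\ell^2N_1$, with
$N_1=4n+\frac12[\fs{C}\gamma\fs{B}+\fs{A}\gamma\fs{C}]+P$. Let
\[
U=\lambda_1p_1-\lambda_2p_2,\qquad
Z=\bar\lambda_1p_1+\bar\lambda_2p_2=P-Q,\qquad
\partial_k=\partial/\partial\lambda_k .
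\]
Using Eq.~(\ref{rules}) and $\tau_{1,2}=\bar\lambda_{2,1}s-\partial_{1,2}S$,
we find
\begin{align}
\frac{N_0}{2X\bar X}&=-\bar\lambda_1(\partial_1S)(XQ+U)
-\bar\lambda_2(\partial_2S)(\bar XQ-U)+S\,(2n+Z),\nonumber\\
N_1&=\{\bar X+(7X-2)\lambda_1\}p_1+\{X+(7\bar X-2)\lambda_2\}p_2
+(2-8X\bar X)Q .
\end{align}
The factor $X\bar X$ in $N_0$ removes both collinear singularities. The
$\ell$ integral gives
\[
V_1=\frac{2\,\Gamma(1-\omega)}{\Gamma(1-a)\Gamma(1-b)}
\int\!\frac{d^2\lambda}{\lambda_1^a\lambda_2^b}\int_0^1\!dX\,X^b\bar X^a
\Big\{(1-\omega)S^{\omega-2}\frac{N_0}{2X\bar X}-S^{\omega-1}N_1\Big\}.
\]
Since $-(1-\omega)S^{\omega-2}\partial_kS=\partial_kS^{\omega-1}$, we may
integrate by parts in $\lambda_k$. The boundary terms vanish because of the
factors $\bar\lambda_1\lambda_1^{-a}$ and $\bar\lambda_2\lambda_2^{-b}$. The
braces become $S^{\omega-1}$ times
\begin{multline}
\Big(\frac a{\lambda_1}+1-a\Big)(XQ+U)
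+\Big(\frac b{\lambda_2}+1-b\Big)(\bar XQ-U)\\
-(1+X)\bar\lambda_1p_1-(1+\bar X)\bar\lambda_2p_2+(1-\omega)(2n+Z)-N_1 .
\label{ibp}
\end{multline}
The $X$ integral gives $\Gamma(1+a)\Gamma(1+b)/\Gamma(2+\omega)$, together
with the replacements
\[
X\to\frac{1+b}{2+\omega},\qquad
X\bar X\to\frac{(1+a)(1+b)}{(2+\omega)(3+\omega)} .
\]

Now set aside the terms $a/\lambda_1$ and $b/\lambda_2$ in Eq.~(\ref{ibp}).
In what remains, the coefficient of $Q$ is
\[
-1-aX-b\bar X+2(3+\omega)X\bar X\;\to\;0,
\]
and the coefficient of $p_1$ is
\[
-(1+\omega)+2\lambda_1\{1+b-(2+\omega)X\}\;\to\;-(1+\omega).
\]
The coefficient of $p_2$ is the same by symmetry. Thus
\begin{align}
V_1&=\frac{2\,\Gamma(1-\omega)\Gamma(1+a)\Gamma(1+b)}
{\Gamma(2+\omega)\Gamma(1-a)\Gamma(1-b)}
\int\!\frac{d^2\lambda\;S^{\omega-1}}{\lambda_1^a\lambda_2^b}\nonumber\\
&\qquad\times\Big\{-(1+\omega)p_1
+\frac a{\lambda_1}\Big(U+\frac{1+b}{2+\omega}\,Q\Big)
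+(1\leftrightarrow2)\Big\},
\label{V1}
\end{align}
where $1\leftrightarrow2$ includes $a\leftrightarrow b$.

We next restore the top-quark loop. Let $\oint$ denote the Mellin--Barnes
integral $\int da\,db/(2\pi i)^2$ along vertical lines, and let
$f_g(a,b)=\av{g}{M_1^{-a}M_2^{-b}}_0$. Then
\[
T_1=\oint\Gamma(-a)\Gamma(-b)\Gamma(1+\omega)\,f_w(a,b)\,
(-k_1^2)^a(-k_2^2)^b ,
\]
with ${\rm Re}\,a,b<0$ and ${\rm Re}\,\omega>-1$. In the same way, the first
term of $T_2$ has the Mellin coefficient
$\Gamma(1-a)\Gamma(-b)\Gamma(\omega)f_\chi(a-1,b)$, with ${\rm Re}\,a<1$,
${\rm Re}\,b<0$ and ${\rm Re}\,\omega>0$. It satisfies
\begin{equation}
f_\chi(a-1,b)=3m^2\!\int\!dx\,dy\,\frac{y+z-x}{z}\,M_1^{-a}M_2^{-b}
=\frac{6m^2b}{\omega}\!\int\!dx\,dy\,M_1^{-a}M_2^{-b}.
\label{id}
\end{equation}
To prove the second equality, expand $\mu^{-2\omega}$ in powers of $xyP^2$.
The $j$th term is a Dirichlet integral with weight
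$x^{j+a}y^{j+b}z^{\omega-1}$. Inserting $x$, $y$ or $z$ multiplies it by
factors in the ratio $(j+a+1):(j+b+1):\omega$. Inserting $y+z-x$ therefore
gives $2b/\omega$ times the result of inserting $z$. The identity extends to
all $P^2<4m^2$ by analyticity.

The factor $b$ in Eq.~(\ref{id}) cancels the pole of $\Gamma(-b)$, so the
contour can be moved into the strip where Eq.~(\ref{V2}) holds. The Mellin
coefficient is also seen to be symmetric in $a$ and $b$, so the two terms of
$T_2$ are equal. We write the braces in Eq.~(\ref{V2}) as
$b\{(1+\omega)\lambda_1p_1-aQ/2\}+(1\leftrightarrow2)$. In the first half we
shift $a\to a+1$ and move $b$ back to the left of zero. No pole is crossed,
since $f_\chi(a,0)=0$. Adding the contribution of $T_1$, we obtain
\begin{multline}
V=\oint\Gamma(a)\Gamma(b)\Gamma(1-\omega)
\int\!\frac{d^2\lambda\;S^{\omega-1}}{\lambda_1^a\lambda_2^b}
\bigg\{-2f_w\,p_1+\frac{2a}{(1+\omega)\lambda_1}\\
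\times\Big(f_wU+4f_\chi\lambda_1p_1
+\frac{(1+b)f_w-2(1+a)f_\chi}{2+\omega}\,Q\Big)
+(1\leftrightarrow2)\bigg\},
\label{MB}
\end{multline}
with ${\rm Re}\,a,b<0$ and ${\rm Re}\,\omega>-1$. The gamma functions fall
exponentially along the contours, which justifies the changes in the order of
integration.

It remains to undo the Mellin transform. For contours with
${\rm Re}\,a,b>0$ and ${\rm Re}\,\omega<1$,
\[
\oint\Gamma(a)\Gamma(b)\Gamma(1-\omega)\,
\frac{S^{\omega-1}}{(\lambda_1M_1)^a(\lambda_2M_2)^b}
=\frac1{S+\lambda_1M_1+\lambda_2M_2}.
\]
Our contours lie to the left of $a=0$ and $b=0$. Removing those residues
gives
\[
\frac1S-\frac1{S+\lambda_1M_1}-\frac1{S+\lambda_2M_2}
+\frac1{S+\lambda_1M_1+\lambda_2M_2},
\]
whose integral over $\lambda$ is $K$. Factors of $a$ and $b$ act as
$\theta_1$ and $\theta_2$, so the factor $a\lambda_k/\lambda_1$ turns $K$
into $G_k$. Finally,
\[
\frac1{1+\omega}=\int_0^1\!d\zeta\,\zeta^\omega,\qquad
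\frac1{(1+\omega)(2+\omega)}=\int_0^1\!d\zeta\,\bar\zeta\,\zeta^\omega
\]
produce the averages with $n=1$ and $n=2$. Collecting the coefficients of
$p_1$, $p_2$ and $q$ in Eq.~(\ref{MB}) gives Eq.~(\ref{main}).

To reach the physical region we raise $P^2$ to $m_H^2$, and carry $q^2$ to
positive values through the upper half plane. In every term but $J(0,0)$,
whose continuation was given above, $d_{1,2,3}$ stay positive along this
path. The continuation may therefore be made under the integral sign. This
completes the derivation.

Unitarity provides a check at finite $m_t$. As $q^2\to0$, Eq.~(\ref{box}) has
a logarithm from the region where the two internal quarks carry momenta
$\zeta q$ and $\bar\zeta q$. There $k_1^2=-\zeta c_1$,
$k_2^2=-\bar\zeta c_2$ and $2k_1\!\cdot k_2=s-\bar\zeta c_1-\zeta c_2$, and
the Dirac string is $-2\zeta\bar\zeta q^\rho\gamma^\nu\fs{q}\gamma^\mu$.
Contracting it with $T_{\mu\nu}$ gives directly
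\begin{equation}
V\simeq-q\,\ln(-q^2)\int_0^1\!d\zeta
\left\{2T_1\Big(\frac{\zeta}{c_1}+\frac{\bar\zeta}{c_2}\Big)
-\frac{4T_2}{c_1c_2}\right\}.
\label{cut}
\end{equation}
In Eqs.~(\ref{V2}) and (\ref{V1}) the logarithm comes from
$\lambda_{1,2}\to0$, where $Q\to-q$ and
\begin{equation}
\int\!d^2\lambda\;\frac{\lambda_1^{\alpha-1}\lambda_2^{\beta-1}}{S^{\alpha+\beta}}
\simeq-\ln(-q^2)\,\frac{B(\alpha,\beta)}{c_1^\alpha c_2^\beta},
\label{corner}
\end{equation}
with $B$ the Euler beta function. The coefficient of $-q\ln(-q^2)$ is then
$2B(1+a,2+b)\,c_1^ac_2^{b-1}+(1\leftrightarrow2)$ in $V_1$, and
$-4B(1+a,1+b)\,c_1^{a-1}c_2^{b-1}$ in $V_2$. Both agree with Eq.~(\ref{cut})
for all $a$ and $b$, and hence for every top-quark mass.

\section{The signal at low and high energy}

We first expand in $1/m^2$. With $S=S(\lambda_1,\lambda_2)$, define
\[
B_k=\!\int_0^1\!\frac{\lambda^kd\lambda}{S(0,\lambda)},\quad
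E_k=\!\int_0^1\!\lambda^kd\lambda\,\frac{S(1,\lambda)}{S(0,\lambda)},\quad
L_u=\!\int_0^1\!d\lambda\,\ln\frac{m^2}{S(0,\lambda)},\quad
L_0=\ln\frac{m^2}{d_0}.
\]
These are elementary:
\begin{gather*}
c_2B_0=\ln(-u)-\ln d_0,\qquad c_2B_k=1/k+q^2B_{k-1},\\
E_k=-tB_k+(t-P^2)B_{k+1},\qquad L_u=1+L_0+uB_0 .
\end{gather*}
Let $L_t$ be $L_u$ with $u\to t$. Put $M_1=\sigma/\eta$,
$M_2=\sigma/\bar\eta$ and $\Lambda=\ln(\sigma/m^2)$. Through order
$1/\sigma$, Eq.~(\ref{JR}) gives
\[
J(M_1,0)=\eta(\Lambda+L_u-\ln\eta)/\sigma,\qquad
J(M_1,M_2)=-(\eta\ln\eta+\bar\eta\ln\bar\eta)/\sigma ,
\]
and
\begin{align*}
K&=J(0,0)-(\Lambda+\eta L_u+\bar\eta L_t)/\sigma, &
G_0&=-B_0+\{\eta E_0+\bar\eta(\Lambda+L_0)\}/\sigma,\\
G_1&=-\eta(\Lambda+L_u-1)/\sigma, &
(1+\theta_1)G_2&=-B_1+(2\eta E_1+\bar\eta^2)/\sigma .
\end{align*}
The operator $\theta_1$ acts as $\theta_1\Lambda=-\eta$,
$\theta_1\eta=\eta\bar\eta$ and $\theta_1\sigma^{-1}=\eta/\sigma$, and
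$\theta_2$ acts likewise with $\eta\leftrightarrow\bar\eta$. On a term of
order $1/\sigma$, the average with $n=1$ is $1/2$ of that with $n=0$, after
$\Lambda\to\Lambda+1/2$. The average with $n=2$ is $1/6$ of it, after
$\Lambda\to\Lambda+5/6$. The remaining integrals are beta functions and their
derivatives, and are listed in Table 1.

\begin{table}[ht]
\caption{The moments $m^2\av{g}{\Phi/\sigma}_0$ at leading order in $1/m^2$.}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccccc}
$\Phi$ & $\eta$ & $\bar\eta$ & $\eta^2$ & $\eta\bar\eta$ & $\bar\eta^2$ &
$\eta\Lambda$ & $\bar\eta\Lambda$\\ \hline
$g=w$ & $\frac{11}{120}$ & $\frac{11}{120}$ & $\frac{19}{300}$ &
$\frac{17}{600}$ & $\frac{19}{300}$ & $\frac{133}{900}$ & $\frac{133}{900}$\\
$g=\chi$ & $0$ & $\frac1{120}$ & $-\frac1{400}$ & $\frac1{400}$ &
$\frac7{1200}$ & $-\frac1{240}$ & $\frac{47}{3600}$
\end{tabular}
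\end{center}
\end{table}

The terms of order $\sigma^0$ multiply $\av{\chi}{1}_0=0$ and
$F=\av{w}{1}_0=1+7m_H^2/(120m^2)+\cdots$, which is the usual $gg\to H$ form
factor. Up to terms of order $m^{-4}\ln m$, we find
\begin{align}
{\cal A}&=-2FJ(0,0)+\frac1{m^2}\Big(\frac{11}{60}L_t+\frac{11}{180}L_u
+\frac{841}{1800}\Big),\nonumber\\
{\cal B}&=FB_1-\frac1{m^2}\Big(\frac{11}{180}E_1+\frac1{40}\Big),
\label{low}\\
{\cal C}&=FB_0-\frac1{m^2}\Big(\frac{11}{360}E_0+\frac1{18}L_0
+\frac7{60}\Big).\nonumber
\end{align}

For $m\to\infty$, using $c_1c_2=s(q^2+p_T^2)$, Eq.~(\ref{delta}) becomes
\begin{align}
\delta_\infty&=\Big(\frac{\alpha_s}{\pi}\Big)^2
\frac{s-M_W^2}{9s(2M_W^2+p_T^2)}\,{\rm Re}\,\bigg\{
2s(s-m_H^2+M_W^2)J(0,0)-2s\nonumber\\
&\qquad+\Big[\Big(t-M_W^2+\frac{2sM_W^2}{u-M_W^2}\Big)\ln\frac u{M_W^2}
+(t\leftrightarrow u)\Big]\bigg\}.
\label{htl}
\end{align}
The braces agree term by term with those in Eq.~(1) of Ref.~\cite{BHWZ},
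which was obtained by a different method.\footnote{The relative correction is
the same function for $WH$ and $ZH$. Multiplying it by the Born cross section
reproduces the coefficient $(v_q^2+a_q^2)G_F^2M_Z^4/(108\pi)$ given there for
$ZH$. For $WH$ we find that $v_q^2+a_q^2$ is replaced by $|V_{qq'}|^2$;
Eq.~(2) of the preprint lists half of this.}

Table 2 shows the size of the new terms at three points of low energy. They
reduce $V_{\rm I}$, by a fraction which grows with energy. These entries come
from the truncated expansion, and we have not evaluated the $m^{-4}$ terms.
At higher energies one should use Eq.~(\ref{main}).

\begin{table}[ht]
\caption{The correction $\delta$ at $t=u$, in units of $(\alpha_s/\pi)^2$,
by direct substitution in Eqs.~(\ref{htl}) and (\ref{low}). We take
$m_t=172.5$ GeV, $m_H=125$ GeV and $M_W=80.4$ GeV, for which $F=1.032$.}
\begin{center}
\begin{tabular}{ccccc}
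$\sqrt s$ (GeV) & $p_T$ (GeV) & $m_t\to\infty$ & with $1/m_t^2$ & change\\
\hline
205.4 & 0 & 3.72 & 3.53 & $-5\%$\\
250 & 70 & 3.60 & 3.26 & $-10\%$\\
300 & 108 & 3.44 & 2.95 & $-14\%$
\end{tabular}
\end{center}
\end{table}

We now let $s\to\infty$ at fixed angle and fixed masses, and keep the highest
power of $L=\ln(s/m^2)$. Wherever $|S|\gg m^2(\lambda_1+\lambda_2)$, the
leading power is found by moving the $\omega$ contour in Eq.~(\ref{MB}) to
the left.\footnote{Near $\lambda=0$ the contour in $\lambda$ may be displaced
from the zero of $S$, as the $i0$ prescription allows, so that the condition
holds there too. It fails only within a distance of order $m^2/s$ from
$\lambda=(1,1)$. That region has no large ratio of scales and gives no large
logarithm.} The first singularity is at $\omega=-1$. There the region
$z\to0$ gives
\[
(f_w,\ f_\chi)\simeq\frac{3m^{-2\omega}}{1+\omega}\,
\Gamma(1+a)\Gamma(1+b)\;(1-2ab,\ -b^2),
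\]
with a residue that does not depend on $P^2$. The explicit factor
$1/(1+\omega)$ in Eq.~(\ref{MB}) makes this a double pole, whose logarithmic
term is
\begin{multline}
V\simeq6m^2\!\int\!d^2\lambda\;\frac{\ln\{S/[m^2(\lambda_1+\lambda_2)]\}}{S^2}\\
\times\bigg\langle\frac{(1-2ab)U-4b^2\lambda_1p_1+(1+3b+4b^2)Q}
{b\,\lambda_1^{1+a}\lambda_2^b}+(1\leftrightarrow2)\bigg\rangle .
\label{pole}
\end{multline}
Here $a,b=-\frac12\pm i\nu$, and the angular brackets denote the average over
real $\nu$ with weight $\pi/(2\cosh^2\pi\nu)$. We need
\[
\langle b\rangle=-\frac12,\qquad
\Big\langle\frac1b\Big\rangle=-\frac{\pi^2}6,\qquad
\langle\Gamma(-a)\Gamma(-b)\,r^b\rangle=\frac{\ln^2r+\pi^2}{2(1+r)} .
\]

A second logarithm arises only at the two corners where $S$ is small. Near
$\lambda=(1,1)$ we have $Q\to P$ and
$S\simeq-u\bar\lambda_1-t\bar\lambda_2$. The $\lambda$ integral gives
$L^2/(2tu)$, and the terms in $U$ cancel between the two halves. Near
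$\lambda=0$ we have $Q\to-q$, the logarithm in Eq.~(\ref{pole}) is $L$, and
Eq.~(\ref{corner}) supplies another factor $L$. The sum is
\begin{equation}
V=\frac{6m^2L^2}{tu}\Big\{p_1+p_2+\Big(1-\frac{\pi^2}6\Big)P
+\big[\varphi(u/t)+\varphi(t/u)\big]\,q\Big\},
\label{high}
\end{equation}
up to terms with fewer powers of $L$, where
\[
\varphi(r)=\Big[1+3\,r\frac d{dr}+4\Big(r\frac d{dr}\Big)^2\Big]
\frac{\ln^2r+\pi^2}{2(1+r)},\qquad \varphi(1)=2-\frac{\pi^2}8 .
\]
At $t=u$ the exact and heavy-top corrections therefore behave as
\begin{align}
\delta&\simeq-\Big(\frac{\alpha_s}\pi\Big)^2\Big(\frac{88}3-2\pi^2\Big)
\frac{m_t^2}s\ln^2\frac s{m_t^2},\nonumber\\
\delta_\infty&\simeq\Big(\frac{\alpha_s}\pi\Big)^2\,\frac49
\Big(\pi^2-2-\ln\frac s{2M_W^2}\Big).
\end{align}
The heavy-top formula has the wrong power of $s$ in the boosted limit, and no
constant rescaling, such as by $F$, can repair it. At present energies $L$ is
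not large, so Eq.~(\ref{high}) establishes the scaling but is not a numerical
substitute for Eq.~(\ref{main}).

\section{The light supersymmetric Higgs scalar}

Reference \cite{SMW} also considered $Wh$ production in the minimal
supersymmetric model. There the two gluons can couple to $h$ through top
squarks as well. Let each mass eigenstate have the interaction
$-g_i\,h\,\tilde t_i^{\,*}\tilde t_i$. Off-diagonal couplings do not enter,
because gluons do not change the mass eigenstate.

The numerator of the scalar loop, including the seagull diagram, consists of
the first two terms of Eq.~(\ref{trace}). Omitting the last two terms
replaces $w$ by $-4xy$ and leaves $\chi$ unchanged. The normalization is
fixed by the heavy-mass limit, in which a complex scalar contributes one
quarter as much as a Dirac fermion with the same $\partial\ln m^2/\partial h$.
It follows that Eqs.~(\ref{amp}), (\ref{ward}) and (\ref{delta}) hold with
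\begin{equation}
V\to\frac1{\kappa_W}\Big\{\kappa_t\,V(m_t)
+\sum_{i=1,2}\frac{v\,g_i}{8m_{\tilde t_i}^2}\,\tilde V(m_{\tilde t_i})\Big\}.
\end{equation}
Here $\kappa_W$ and $\kappa_t$ are the couplings of $h$ in units of the
standard ones, and $\tilde V$ is Eq.~(\ref{main}) with $w\to8xy$ and
$\chi\to-2\chi$. This is exact for the two-gluon diagrams whenever
$m_h<2m_{\tilde t_i}$. It does not include diagrams with gluinos, or the
bottom-quark loop, which is above its threshold.

\section{Conclusions}

The two-loop amplitude $V_{\rm I}$ was the one part of the $WH$ signal at
order $\alpha_s^2$ that was known only for an infinitely heavy top quark.
Equations (\ref{amp}), (\ref{ward}) and (\ref{main}) give it exactly, at any
energy and angle and for an off-shell $W$ boson of any polarization. They can
replace the heavy-top amplitude in differential predictions such as those of
Refs.~\cite{N3LO,CEW}, including the decays $W\to\ell\nu$ and $H\to b\bar b$.
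The amplitude is finite by itself, so nothing else in those calculations has
to change. The result reproduces the known heavy-top limit, and it passes an
independent unitarity check at arbitrary $m_t$.

The amplitude is smooth across $\sqrt s=2m_t$. For central production its
$1/m_t^2$ term lowers the correction by $5\%$ at threshold and by $14\%$ at
$\sqrt s=300$ GeV. At high energy the correction vanishes as
$(m_t^2/s)\ln^2s$, which the heavy-top formula fails to reproduce.

Since $V_{\rm I}$ is only about half a percent of the rate, these results
concern the precision of the signal and do not affect its observability. We
have not folded the amplitude with parton distributions, and we quote no new
hadronic cross section. Our formulas also give $V_{\rm I}$ for $ZH$
production, with $M_W\to M_Z$. That process has further two-loop diagrams, in
which the $Z$ boson couples to the top-quark loop, and their exact
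evaluation remains open.

\end{document}
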